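\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{cor}{Corollary}

\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The robust recoverable spanning tree problem with interval costs
is solvable by single edge exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of the theorem of Hradovich,
Kasperski and Zieli\'nski that the robust recoverable spanning tree problem with
interval edge costs can be solved in polynomial time. The recovery constraint is
written as one linear equation in four sets, and this equation is enforced by an
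auction which exchanges one pair of edges at a time. The number of exchanges is
bounded by adding two inequalities. The proof needs no linear programming, no
matroid intersection theorem and no augmenting paths. It also covers the robust
recoverable matroid basis problem.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\geq 2$ vertices and $m$ edges, and
let $\Phi$ denote its family of spanning trees. Every edge $e$ has a known first
stage cost $C_e$ and a second stage cost which can be any number in
$[c_e,c_e+d_e]$. A \emph{scenario} $S=(c^S_e)_{e\in E}$ picks one number from
each interval, and $\mathcal{U}$ is the set of all scenarios. A tree $X$ has to
be bought before the scenario is known. Afterwards it may be turned into a tree
$Y$ by replacing at most $k$ of its edges, where $k\in\{0,\dots,n-1\}$ belongs
to the input. The \emph{robust recoverable spanning tree} problem is
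\begin{equation}
\textsc{RR ST}:\;\min_{X\in\Phi}\left(\sum_{e\in X}C_e+
\max_{S\in\mathcal{U}}\;\min_{Y\in\Phi,\;|Y\setminus X|\leq k}\;
\sum_{e\in Y}c^S_e\right).
\label{rr}
\end{equation}
With the bases of a matroid in place of the spanning trees, it becomes the
\emph{robust recoverable matroid basis} problem (RR~MB).

B\"using~\cite{B11} solved both problems in polynomial time for constant~$k$.
The case of arbitrary~$k$ was settled by Hradovich, Kasperski and
Zieli\'nski~\cite{HKZ16}, who used iterative relaxation. Their proof studies the
vertices of a linear program by uncrossing and a token count with nested cases.
The same authors then found a strongly polynomial combinatorial algorithm for
RR~ST~\cite{HKZ17}. The shortest argument we know of is due to Lendl, Peis and
Timmermans~\cite{LPT22}. They dualize one matroid, double the ground set and
define an auxiliary matroid on it, and so arrive at an instance of weighted
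matroid intersection. The main work is then done by an algorithm for that
problem, such as Frank's~\cite{F81}. The paper~\cite{LPT22} also contains a
direct primal-dual algorithm. Like Frank's, it needs an exchange digraph, a
lemma on performing all exchanges of a shortest path at once, and an analysis of
dual updates. Iwamasa and Takazawa~\cite{IT22} extended these results to
valuated matroids.

In this paper we prove that RR~ST (Section~\ref{sst}) and RR~MB
(Section~\ref{smb}) are polynomially solvable without any of these tools. The
proof consists of two observations and three short lemmas, and the only result
it takes for granted is the correctness of the greedy algorithm. The algorithm
differs from the one in~\cite{HKZ16}. As a by-product we recover the fact,
implicit in~\cite{HKZ16}, that the linear relaxation used there has no
integrality gap.

The method has well known sources. Ascending auctions go back to Kelso and
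Crawford~\cite{KC82} and, with $\eps$-scaling, to Bertsekas~\cite{B88}.
Lemma~\ref{lone} is a standard form of the gross substitutes property. The
closest earlier work is the scaling auction of Shigeno and Iwata~\cite{SI95} for
a cheapest common basis of two matroids (see also~\cite{FZ95}, and
\cite{BT24,HK26} for recent approximation algorithms of this type). Our
procedure is an adaptation of their scheme from two sets to four. Bounding price
changes by the duality gap left by the previous phase is an idea found in the
scaling algorithms of Gabow and Tarjan~\cite{GT89} and, for matroids, of Ene and
Nguyen~\cite{EN26}. Our contribution is the formulation by four sets, which lets
an auction run on the recoverable problem directly, and the resulting
self-contained proof.

\section{Robust recoverable spanning tree problem}
\label{sst}

The inner minimum in~(\ref{rr}) is nondecreasing in each $c^S_e$, so the worst
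scenario is $\bar c_e=c_e+d_e$, $e\in E$. Hence we have to solve
\begin{equation}
\min\left\{\sum_{e\in X}C_e+\sum_{e\in Y}\bar c_e\;:\;
X,Y\in\Phi,\ |Y\setminus X|\leq k\right\}.
\label{rec}
\end{equation}
We multiply the rational costs $C_e$ and $\bar c_e$ by a common denominator and
assume that they are integers of absolute value at most $W$, where $W$ is a
positive integer. We write $\one_F$ for the characteristic vector of
$F\subseteq E$, and $\one_e$ for $\one_{\{e\}}$.

The first step is to name the added edges $A$ and the removed edges $R$.

\begin{obs}
Trees $X,Y\in\Phi$ satisfy $|Y\setminus X|\leq k$ if and only if there are
$k$-element sets $A,R\subseteq E$ such that $\one_X-\one_Y+\one_A-\one_R=0$.
\label{ofour}
\end{obs}
\begin{proof}
The equation implies $Y\setminus X\subseteq A$. Conversely, if
$|Y\setminus X|\leq k$, take $Z\subseteq X\cap Y$ with $|Z|=n-1-k$, and put
$A=Y\setminus Z$ and $R=X\setminus Z$.
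\end{proof}

Accordingly, we define four sets of vectors, each with a cost vector:
\[
\begin{array}{llll}
\B_1=\{\one_X: X\in\Phi\},\quad & \B_2=-\B_1,\quad &
\B_3=\{\one_A: A\subseteq E,\ |A|=k\},\quad & \B_4=-\B_3,\\[2pt]
w_1=C, & w_2=-\bar c, & w_3=0, & w_4=0.
\end{array}
\]
A \emph{configuration} is a tuple
$u=(u_1,\dots,u_4)\in\B_1\times\dots\times\B_4$. Its \emph{cost} and its
\emph{excess vector} are
\[
w(u)=\sum_{i=1}^4 w_i\cdot u_i,\qquad s(u)=\sum_{i=1}^4u_i.
\]
The entries $s_e(u)$ are integers, and their sum is $(n-1)-(n-1)+k-k=0$. We call
$u$ \emph{balanced} if $s(u)=0$. By Observation~\ref{ofour},
problem~(\ref{rec}) asks for a cheapest balanced configuration.

A linear function can be minimized over each $\B_i$ by the greedy algorithm.
Apart from this, we need the following two properties.

\begin{obs}
Let $a,b\in\B_i$.
\begin{itemize}
\item[(i)] The entries of $a-b$ lie in $\{-1,0,1\}$. At most $n$ of them
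equal~$1$, and at most $n$ equal~$-1$.
\item[(ii)] If $a(e)>b(e)$, then there is $f\neq e$ such that both
$a-\one_e+\one_f$ and $b+\one_e-\one_f$ belong to~$\B_i$.
\end{itemize}
\label{oex}
\end{obs}
\begin{proof}
Part (i) is clear. For (ii) in $\B_1$, let $a=\one_X$, $b=\one_Y$ and
$e\in X\setminus Y$. The path in $Y$ between the ends of $e$ contains an edge
joining the two components of $X\setminus\{e\}$; take it as~$f$. In $\B_3$, take
any $f$ with $a(f)<b(f)$. For $\B_2$ and $\B_4$, apply the cases just proved to
the pair $(-b,-a)$.
\end{proof}

Thus one exchange is enough to restore optimality after one cost has been raised.

\begin{lem}
Let $a$ minimize $g\cdot a$ over $\B_i$, and let $g'=g+\eps\one_e$ with
$\eps>0$. Then $g'$ is minimized over $\B_i$ by a vector of the form
$a-\one_e+\one_f$, $f\in E$, where $f=e$ is allowed.
\label{lone}
\end{lem}
\begin{proof}
Let $b$ minimize $g'$ over $\B_i$. If $a(e)\leq b(e)$, then
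$g'\cdot a\leq g'\cdot b$ and we take $f=e$. Otherwise $a(e)=b(e)+1$, and
Observation~\ref{oex}(ii) gives $a'=a-\one_e+\one_f$ and $b'=b+\one_e-\one_f$
in~$\B_i$. Since $a'+b'=a+b$ and $g\cdot b'\geq g\cdot a$, we have
$g\cdot a'\leq g\cdot b$. As $a'(e)=b(e)$, it follows that
$g'\cdot a'\leq g'\cdot b$.
\end{proof}

We now charge a price for excess. Given a configuration $u$, a price vector
$p\in\Qset^E$ and $\eps>0$, we say that the pair $(u,p)$ is
\emph{$\eps$-optimal} if
\begin{equation}
w(u)+p\cdot s(u)\;\leq\;w(v)+p\cdot s(v)+4n\eps
\qquad\text{for every configuration } v.
\label{eopt}
\end{equation}
Neither $u$ nor $v$ has to be balanced in this definition.
Algorithm~\ref{aauc} lets each $u_i$ respond to its own copy $q_i$ of the
prices. At an edge with positive excess it raises the four copies in turn.

\begin{algorithm}[ht]
\begin{small}
$p\leftarrow p^0$\;
\For{$i=1,\dots,4$}{
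$q_i\leftarrow p^0$, and let $u_i$ minimize $(w_i+q_i)\cdot u_i$ over $\B_i$\;}
\While{some edge has positive excess}{
choose an edge $e$ with $s_e(u)>0$ and an index $i$ with the smallest $q_i(e)$\;
$q_i(e)\leftarrow q_i(e)+\eps$, and then $p(e)\leftarrow\min_j q_j(e)$\;
replace $u_i$ with a cheapest vector, under $w_i+q_i$, of the form
$u_i-\one_e+\one_f\in\B_i$, $f\in E$\;
}
\Return{$(u,p)$}
\caption{$\textsc{Auction}(p^0,\eps)$}
\label{aauc}
\end{small}
\end{algorithm}

Let $t_e$ count the completed iterations of the while loop in which $e$ was
chosen.

\begin{lem}
Whenever the condition of the while loop is tested:
\begin{itemize}
\item[(i)] $p(e)=p^0(e)+\eps\lfloor t_e/4\rfloor$ for every $e\in E$;
\item[(ii)] $s_e(u)\geq 0$ for every $e$ with $t_e>0$;
\item[(iii)] $(u,p)$ is $\eps$-optimal.
\end{itemize}
\label{linv}
\end{lem}
\begin{proof}
The four numbers $q_i(e)$ start equal, and it is always a smallest one that is
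raised. This gives~(i), and also $0\leq q_i(e)-p(e)\leq\eps$.

The excess of $e$ can drop only in an iteration which chooses~$e$. It is then at
least~$1$ and drops by at most~$1$. This gives~(ii).

By Lemma~\ref{lone} and induction, each $u_i$ minimizes $w_i+q_i$ over $\B_i$.
So for every configuration~$v$,
\[
(w_i+p)\cdot(u_i-v_i)\;\leq\;(q_i-p)\cdot(v_i-u_i)\;\leq\;n\eps,
\]
where the last step uses Observation~\ref{oex}(i). Summing over $i$
gives~(\ref{eopt}).
\end{proof}

The next lemma is the core of the proof. It says that the auction ends quickly
if it starts from prices which were good enough for $2\eps$.

\begin{lem}
Suppose that $(u^0,p^0)$ is $2\eps$-optimal for some balanced~$u^0$. Then
$\textsc{Auction}(p^0,\eps)$ chooses each edge at most $48n+4$ times, and it
returns an $\eps$-optimal pair $(u,p)$ with $u$ balanced.
\label{lstop}
\end{lem}
\begin{proof}
Consider the start of an iteration which chooses~$e$. Apply~(\ref{eopt}) to the
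current pair $(u,p)$ with $v=u^0$, and to the pair $(u^0,p^0)$ with $v=u$. Since
$s(u^0)=0$, we get
\begin{align*}
w(u)+p\cdot s(u)&\leq w(u^0)+4n\eps,\\
w(u^0)&\leq w(u)+p^0\cdot s(u)+8n\eps.
\end{align*}
Adding these inequalities gives $(p-p^0)\cdot s(u)\leq 12n\eps$. By
Lemma~\ref{linv}(i), this reads
\[
\sum_{f\in E}\lfloor t_f/4\rfloor\,s_f(u)\leq 12n.
\]
No term of the sum is negative, by Lemma~\ref{linv}(ii), and $s_e(u)\geq 1$.
Hence $t_e\leq 48n+3$, which proves the bound. So the loop ends. At that moment
no excess is positive and the excesses sum to zero, so $u$ is balanced. The pair
is $\eps$-optimal by Lemma~\ref{linv}(iii).
\end{proof}

It only remains to halve $\eps$ until the error in~(\ref{eopt}) is below~$1$.

\begin{algorithm}[ht]
\begin{small}
let $u$ be any balanced configuration (take $X=Y$ and $A=R$)\;
$p\leftarrow 0$, $\eps\leftarrow W$\;
\While{$4n\eps\geq 1$}{
$\eps\leftarrow\eps/2$\;
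$(u,p)\leftarrow\textsc{Auction}(p,\eps)$\;
}
\Return{the trees $X$ and $Y$ with $u_1=\one_X$ and $u_2=-\one_Y$}
\caption{Scaling algorithm for RR ST}
\label{amain}
\end{small}
\end{algorithm}

\begin{thm}
RR~ST is solvable in polynomial time. Algorithm~\ref{amain} finds an optimal
solution using $O(m^2n\log(nW))$ operations on numbers with $O(\log(nW))$ bits.
\label{tst}
\end{thm}
\begin{proof}
By Observation~\ref{oex}(i), the costs of two configurations differ by at most
$4nW$. So the initial pair $(u,0)$ is $W$-optimal. By Lemma~\ref{lstop} and
induction, after every call $u$ is balanced and $(u,p)$ is $\eps$-optimal. At
the end $4n\eps<1$, so~(\ref{eopt}) gives $w(u)<w(v)+1$ for every balanced~$v$.
The costs are integers, hence $u$ is a cheapest balanced configuration and
$(X,Y)$ solves~(\ref{rec}).

There are $O(\log(nW))$ calls. Each runs the greedy algorithm four times and
performs $O(mn)$ iterations. An iteration takes $O(m)$ operations, because the
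candidates $f\neq e$ are found by scanning one cut ($i=1$), one cycle ($i=2$) or
the set $E$ ($i=3,4$). In the $j$th call all prices are integer multiples of
$\eps=W/2^j$, where $2^j\leq 8nW$, and each grows by at most $(12n+1)\eps$. So
the prices stay in $[0,(12n+1)W]$ and have $O(\log(nW))$ bits.
\end{proof}

This completes the proof of the main result. The same prices also show that the
relaxation of~\cite{HKZ16} is exact. Write $P$ for the spanning tree polytope,
that is, the convex hull of~$\B_1$.

\begin{cor}
The optimal value of~(\ref{rec}) equals
\[
\min\left\{C\cdot x+\bar c\cdot y\;:\;x,y\in P,\ \ 0\leq z\leq x,\ \ z\leq y,\ \
\sum_{e\in E}z_e=n-1-k\right\}.
\]
\label{clp}
\end{cor}
\begin{proof}
Every feasible pair $(X,Y)$ gives a feasible point of the same cost, with
$z=\one_Z$ as in Observation~\ref{ofour}. Conversely, let $(x,y,z)$ be feasible
and put $v=(x,-y,y-z,z-x)$. The vectors $y-z$ and $x-z$ lie in $[0,1]^E$ and
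their entries sum to~$k$, so they are in the convex hull of $\B_3$. Thus $v$ is
a convex combination of configurations, and~(\ref{eopt}) extends to it by
linearity. Moreover $s(v)=0$ and $w(v)=C\cdot x+\bar c\cdot y$. By
Lemma~\ref{lstop}, continued halving produces $\eps$-optimal pairs $(u,p)$ with
$u$ balanced for arbitrarily small~$\eps$. So the value of~(\ref{rec}) is at
most $w(v)+4n\eps$ for arbitrarily small~$\eps$.
\end{proof}

\section{Robust recoverable matroid basis problem}
\label{smb}

Let $M$ be a matroid of rank $r\geq 1$ on an $m$-element set $E$, with a
polynomial time independence test. Now $\Phi$ is the family of bases of~$M$ and
$k\in\{0,\dots,r\}$. We put $n=r+1$, so that every member of $\Phi$ again has
$n-1$ elements.

Outside the implementation of an iteration, the graph was used only to prove
Observation~\ref{oex}(ii) for~$\B_1$. For matroids this is the symmetric
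exchange property~\cite{B69}, whose proof is just as short. Let $X,Y$ be bases,
let $e\in X\setminus Y$, and let $K$ be the unique circuit in $Y\cup\{e\}$. The
element $e$ is spanned by $K\setminus\{e\}$ but not by $X\setminus\{e\}$. Hence
some $f\in K\setminus\{e\}$ is not spanned by $X\setminus\{e\}$. Then
$(X\setminus\{e\})\cup\{f\}$ and $(Y\cup\{e\})\setminus\{f\}$ are both bases.

The greedy algorithm minimizes linear functions over the bases~\cite{E71}, and
an iteration of Algorithm~\ref{aauc} needs at most $m$ independence tests, one
for each~$f$. So the proofs in Section~\ref{sst} apply unchanged, including that
of Corollary~\ref{clp} with $P$ the base polytope, and we obtain the following
result.

\begin{thm}
RR~MB is solvable in polynomial time. Algorithm~\ref{amain} finds an optimal
solution using $O(m^2r\log((r+1)W))$ independence tests and arithmetic
operations.
\end{thm}

\section{Conclusions}

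We have derived the polynomial solvability of the robust recoverable spanning
tree and matroid basis problems with interval costs from the greedy algorithm
and the exchange of one pair of elements. Once the recovery constraint is
written as an equation in four sets, the single inequality~(\ref{eopt}) yields
both the optimality of the output and the bound on the number of steps. The gain
is in simplicity, not in speed: our bound depends on $\log W$, while the
algorithms in~\cite{HKZ17,LPT22} are strongly polynomial. It would be
interesting to know whether a variant of the auction has an equally short
strongly polynomial analysis.

\end{document}
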